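\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\Xn}{\mathcal X_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Optimal threshold widths]{Optimal Threshold Widths for Random Geometric Graphs}
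\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bottleneck matching, concentration of measure, geometric graph, monotone property, threshold width.}

\begin{abstract}
This paper determines how slowly a monotone graph property can emerge in a random geometric graph as the radius grows. For $n$ uniform points in $[0,1]^d$, $d\geq2$, the longest interval of radii over which the probability of such a property rises from $\eps$ to $1-\eps$ has length of order $(\log(1/\eps)/n)^{1/d}$. This closes the gap left by Goel, Rai, and Krishnamachari in 2005, confirming their prediction in the plane and refuting it in higher dimensions. On tori, spheres, and other compact homogeneous manifolds, the order is the same if $d=2$, and it is $n^{-1/d}\log(1/\eps)\,(\log(n/\eps))^{1/d-1}$ if $d\geq3$. The upper bounds come from concentration inequalities for symmetric functions of the sample that are Lipschitz in the bottleneck distance.
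\end{abstract}

\maketitle

\section{Introduction}

Random geometric graphs go back to Gilbert \cite{gilbert}, who proposed them as a model of a communication network. Given points $\bx=(x_1,\dots,x_n)$ of a metric space and a radius $t\geq0$, the geometric graph $G(\bx,t)$ has vertices $1,\dots,n$, and $i\neq j$ are adjacent when $\dist(x_i,x_j)\leq t$. Much of the theory, for which we refer to \cite{penrose:book}, concerns an i.i.d.\ uniform sample $\Xn$ and the radius at which $G(\Xn,t)$ acquires some property that is preserved by adding edges. The \textit{threshold width} of such a monotone property is the length of the interval of radii over which its probability climbs from $\eps$ to $1-\eps$. We ask how large this width can be.

For the Erd\H{o}s--R\'enyi graph, with the edge probability in place of the radius and $\eps$ fixed, the question was raised by Friedgut and Kalai \cite{friedgut:kalai}. They proved the bound $O(1/\log n)$ and conjectured that $1/(\log n)^2$ is the right order. Bourgain and Kalai \cite{bourgain:kalai} came close to this, and a proof was recently announced in \cite{openai}. For geometric graphs, the question was taken up by Goel, Rai, and Krishnamachari \cite{grk}. Write $\delta_n(\eps)$ for the largest threshold width of a monotone property when the sample is drawn from $[0,1]^d$. They showed that $\delta_n(\eps)$ is of order $(\log(1/\eps)/n)^{1/2}$ if $d=1$, and that for $d\geq2$, fixed small $\eps$, and large $n$,
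\begin{equation} \label{e:grk}
c\Bigl(\frac{\log(1/\eps)}{n}\Bigr)^{1/d}\leq\delta_n(\eps)\leq
\begin{cases}
C(\log n)^{3/4}\,n^{-1/2} & \text{if } d=2,\\
C(\log n)^{1/d}\,n^{-1/d} & \text{if } d\geq3.
\end{cases}
\end{equation}
They left the gap as an open problem, with two predictions \cite[Section 6]{grk}: that the upper bound is tight for $d\geq3$, and that it can be lowered to $C(\log n/n)^{1/2}$ for $d=2$. The upper bounds in \eqref{e:grk} are the orders of the longest edge in an optimal matching of two independent samples, found in \cite{leighton:shor} and \cite{shor:yukich}. Hence they cannot be improved by matching independent samples more cleverly.

Other general results on geometric thresholds address different questions. McColm \cite{mccolm} proved that every monotone property has a threshold function when $d=1$, and Narayanan \cite{narayanan} recently did so for cubes, tori, and spheres of any dimension. These theorems locate the transition up to a constant factor in the radius. Bradonji\'c and Perkins \cite{bradonjic:perkins} gave a criterion for sharpness in the intensity of a Poisson sample, and Bangachev and Bresler \cite{bangachev:bresler} treated dimensions growing with $n$. A survey is given in \cite{perkins}. As far as we know, \eqref{e:grk} has remained the best estimate of the largest width.

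Indicators that are monotone in the radius also appear in the approach of Owada \cite{owada} to subgraph counts. There the radius is promoted to a time parameter, and the indicator that $k$ points span a given graph is split into two indicators $h_t^\pm$ that are non-decreasing in $t$. Their increments in time are then bounded from above by integrals in space. Each $h_t^\pm$ is the indicator of a monotone property of graphs on $k$ vertices. In our setting $k=n$, and we compare time with space in the opposite direction: the increments in time dominate the spatial gradient of the time-averaged indicator. The problem thereby becomes one of isoperimetry for symmetric functions of $n$ points.

Our first result is that the lower bound in \eqref{e:grk} gives the true order for every $d\geq2$, uniformly in $n$ and $\eps$. Thus the prediction of \cite{grk} for $d=2$ holds, even when $\eps$ is a negative power of $n$, whereas the prediction for $d\geq3$ fails for every fixed $\eps$. The proof reveals the points one at a time. By symmetry, most points carry little information about the property, and the Sobolev inequality converts this into a lower bound on the gradient.

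Our second result is that the answer changes when the corners of the cube are removed. On a torus or a sphere of dimension $d\geq3$, the largest width for fixed $\eps$ is of order $n^{-1/d}(\log n)^{1/d-1}$, a full factor $\log n$ below the upper bound in \eqref{e:grk}. In dimension two there is no gain over the cube. Here, too, we find the dependence on $\eps$. The proof for $d\geq3$ follows the hypercontractive method of Kahn, Kalai, and Linial \cite{kkl}, combined with symmetry as in \cite{friedgut:kalai} and with a coding of continuous variables by bits as in \cite{bkkkl}. The closest isoperimetric result that we know is due to Keller, Mossel, and Sen \cite{kms}, who obtained a logarithmic gain for uniform enlargements of transitive sets under Gaussian and related product measures. In our setting, a power of $n$ has to be gained as well.

The paper proceeds as follows. Section \ref{s:process} defines the indicator process of a monotone property. Section \ref{s:examples} presents three examples, which turn out to be extremal. Sections \ref{s:cube} and \ref{s:hom} state the results for the cube and for homogeneous manifolds, and Section \ref{s:matching} applies them to optimal matching. The main proofs are in Section \ref{s:proofs}, and the published tools on which they rest are stated in the Appendix.

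Two conventions are in force throughout. The dimension $d\geq2$ is fixed, and constants may depend on the underlying space but on nothing else. Also, as in \cite{friedgut:kalai} and \cite{grk}, graph properties are invariant under relabeling of the vertices. This is essential, since the event that vertices $1$ and $2$ are adjacent has width of order one.

\section{Indicator Process of a Monotone Property} \label{s:process}

Let $M$ be either the cube $[0,1]^d$ with the Euclidean distance, or a compact connected $d$-dimensional Riemannian manifold without boundary, with the geodesic distance. Let $\mu$ be the normalized volume on $M$, let $B(x,s)$ denote a closed ball, and let $\Xn=(X_1,\dots,X_n)$, $n\geq2$, be i.i.d.\ with law $\mu$. We identify a function on $M^n$ with the random variable obtained by evaluating it at $\Xn$.

A \textit{monotone property} $\A$ is a family of graphs on $\{1,\dots,n\}$ that is closed under isomorphism and under adding edges, and that contains the complete graph but not the edgeless graph. Its \textit{indicator process} is
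$$
h_t(\bx):=\one\bigl\{G(\bx,t)\in\A\bigr\},\qquad t\geq0,\ \bx\in M^n.
$$
This is right-continuous and non-decreasing in $t$, so that $h_t=\one\{\rho_\A\leq t\}$, where $\rho_\A(\bx):=\min\{t: h_t(\bx)=1\}$ is the hitting radius.

\begin{definition}
Let $r_\A(p):=\inf\{t:\P(\rho_\A\leq t)\geq p\}$. For $0<\eps<1/2$, the \textit{threshold width} of $\A$ and the \textit{largest threshold width} are
$$
\delta_\A(\eps):=r_\A(1-\eps)-r_\A(\eps),\qquad \delta_n(\eps):=\max_\A\delta_\A(\eps).
$$
\end{definition}

If $\dist(x_i,y_i)\leq s$ for all $i$, then $h_t(\bx)\leq h_{t+2s}(\by)$ by the triangle inequality; this observation also underlies \cite[Lemma 2.1]{grk}. It places $\rho_\A$ in the following class.

\begin{definition}
$\Ln$ is the set of functions $\rho:M^n\to\bbr$ that are symmetric in their $n$ arguments and satisfy
\begin{equation} \label{e:lip}
|\rho(\bx)-\rho(\by)|\leq2\max_{1\leq i\leq n}\dist(x_i,y_i),\qquad \bx,\by\in M^n.
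\end{equation}
\end{definition}

We write $\med\rho$ for any median of $\rho$. Directly from the definitions,
\begin{equation} \label{e:tail.to.width}
\P\bigl(|\rho_\A-\med\rho_\A|>u\bigr)<\eps\quad\text{implies}\quad\delta_\A(\eps)\leq2u.
\end{equation}
From now on we abbreviate
$$
\ell:=\log(1/\eps),
$$
and $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Three Sources of Wide Thresholds} \label{s:examples}

To separate what was known from what is proved here, we describe three mechanisms that make a threshold wide. The estimates quoted in this section are verified in Section \ref{s:proofs} for $\ell_0\leq\ell\leq n$, where $\ell_0$ is a large constant.

\begin{example} \label{ex:complete}
On the cube, let $\A$ be completeness, so that $\rho_\A$ is the diameter of the sample. The diameter is decided by the few points nearest to the corners. Emptying the corners up to distance $s$ has probability roughly $\exp(-Cns^d)$, and so the width is at least of order $(\ell/n)^{1/d}$. This is the example by which the lower bound in \eqref{e:grk} was proved in \cite{grk}.
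\end{example}

\begin{example} \label{ex:isolated}
On a torus or a sphere, let $\A$ be the absence of isolated vertices. No place is distinguished in advance, and the last isolated vertex is the most extreme of $n$ candidates. The probability that $\A$ fails drops to $\eps$ when $n\mu(B(x,t))$ is about $\log n+\ell$. The width is therefore at least of order
$$
\frac{(\log n+\ell)^{1/d}-(\log n)^{1/d}}{n^{1/d}}\asymp\frac{\ell}{n^{1/d}(\log n+\ell)^{1-1/d}}.
$$
On the torus and for fixed $\eps$, this order is classical, and connectivity has the same width \cite{penrose:mst}.
\end{example}

\begin{example} \label{ex:degree}
On a torus or a sphere, let $\A$ be the property that some vertex has degree at least $(n-1)/2$. It responds to the Gaussian fluctuations of the sample on the macroscopic scale, and its width is at least of order $(\ell/n)^{1/2}$. A similar property was used in \cite{grk} for $d=1$. Up to constants, this bound dominates that of Example \ref{ex:isolated} when $d=2$, and is dominated by it when $d\geq3$.
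\end{example}

The new content of the next two sections is that no monotone property, however complicated, has a threshold of larger order of width than these three.

\section{Cube Case} \label{s:cube}

\subsection{The Setup}
The only geometric input in this section is the Sobolev--Poincar\'e inequality: for Lipschitz $f:M\to\bbr$,
\begin{equation} \label{e:sobolev}
\Bigl\|f-\int f\,d\mu\Bigr\|_{L^{d/(d-1)}(\mu)}\leq C\int|\nabla f|\,d\mu.
\end{equation}
It holds on every space admitted in Section \ref{s:process}. We therefore state the concentration inequality for all of them, although our concern here is the cube.

\subsection{Concentration and the Largest Width}

\begin{theorem} \label{t:conc}
There is $c=c(M)>0$ such that for all $n\geq2$, $\rho\in\Ln$, and $u>0$,
$$
\P\bigl(|\rho-\med\rho|>u\bigr)\leq2\exp(-c\,nu^d).
$$
\end{theorem}

The exponent cannot be improved, as the distance from a fixed point of $M$ to the sample shows. The next theorem solves the problem of \cite{grk}. Both are proved in Section \ref{s:proof.cube}.

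\begin{theorem} \label{t:cube}
Let $M=[0,1]^d$, $d\geq2$. There is $\eps_0=\eps_0(d)>0$ such that, uniformly in $n$ and in $e^{-n}\leq\eps\leq\eps_0$,
$$
\delta_n(\eps)\asymp\Bigl(\frac{\log(1/\eps)}{n}\Bigr)^{1/d}.
$$
The upper bound holds for all $n\geq2$ and $0<\eps<1/2$.
\end{theorem}

Nothing is lost by assuming $\eps\geq e^{-n}$, because at $\eps=e^{-n}$ the width is already comparable to the diameter of $M$.

\begin{remark}
Since the proof of Theorem \ref{t:conc} uses only \eqref{e:sobolev}, the upper bounds also hold for a density bounded away from $0$ and $\infty$ on a bounded connected Lipschitz domain. Defining the edges by another norm changes only the constant in \eqref{e:lip}. Moreover, $\Ln$ contains the covering radius and the hitting radii of monotone properties of \v{C}ech complexes, so the same bound applies to their thresholds.
\end{remark}

\section{Homogeneous Case} \label{s:hom}

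\subsection{The Setup}
Now let $M$ be a compact connected Riemannian manifold whose isometry group acts transitively. We call such $M$ \textit{homogeneous}; flat tori and round spheres are the main examples. The volume $v(t):=\mu(B(x,t))$ does not depend on $x$. Integration in geodesic polar coordinates gives
\begin{equation} \label{e:shell}
v(t)-v(s)\leq C\,t^{d-1}(t-s),\qquad0\leq s\leq t.
\end{equation}
A function $F$ on $M^n$ is \textit{invariant} if $F(gx_1,\dots,gx_n)=F(x_1,\dots,x_n)$ for every isometry $g$. Every hitting radius $\rho_\A$ is invariant.

\subsection{Concentration and the Largest Width}
The distance from a fixed point to the sample is not invariant. In dimension at least three, excluding functions of this kind improves Theorem \ref{t:conc}.

\begin{theorem} \label{t:conc.hom}
Let $M$ be homogeneous and $d\geq3$. There is $c=c(M)>0$ such that for all $n\geq2$, all invariant $\rho\in\Ln$, and $u>0$,
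$$
\P\bigl(|\rho-\med\rho|>u\bigr)\leq2\exp\bigl(-c\,n^{1/d}(\log n)^{1-1/d}\,u\bigr).
$$
\end{theorem}

\begin{theorem} \label{t:hom}
Let $M$ be homogeneous. There is $\eps_0=\eps_0(M)>0$ such that the following hold uniformly in $n$ and in $e^{-n}\leq\eps\leq\eps_0$. \\
$(i)$ If $d=2$, then
$$
\delta_n(\eps)\asymp\Bigl(\frac{\log(1/\eps)}{n}\Bigr)^{1/2}.
$$
$(ii)$ If $d\geq3$, then
$$
\delta_n(\eps)\asymp\frac{\log(1/\eps)}{n^{1/d}\,\bigl(\log(n/\eps)\bigr)^{1-1/d}}.
$$
The upper bounds hold for all $n\geq2$ and $0<\eps<1/2$.
\end{theorem}

The proofs are given in Section \ref{s:proof.hom}. By Example \ref{ex:isolated}, on a torus of dimension at least three and for fixed $\eps$, connectivity has the widest threshold of all monotone properties, up to a constant factor. Table \ref{tab} collects the results.

\begin{table}[htb]
\begin{tabular}{l|ccc} \hline
 & Fixed $\eps$ & General $\eps$ & Example \\ \hline\hline
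\rule{0pt}{15pt}Cube, $d\geq2$ & $n^{-1/d}$ & $(\ell/n)^{1/d}$ & \ref{ex:complete} \\[4pt]
Homogeneous, $d=2$ & $n^{-1/2}$ & $(\ell/n)^{1/2}$ & \ref{ex:degree} \\[4pt]
Homogeneous, $d\geq3$ & $n^{-1/d}(\log n)^{1/d-1}$ & $n^{-1/d}\ell\,(\log n+\ell)^{1/d-1}$ & \ref{ex:isolated} \\[4pt] \hline\hline
\end{tabular}
\vspace{5pt}
\caption{The order of the largest threshold width, with $\ell=\log(1/\eps)$, and a property that attains it.} \label{tab}
\end{table}

\section{Fluctuations of Matching Distances} \label{s:matching}

In \cite{grk}, matching estimates were the tool for studying thresholds. Our inequalities give information in the other direction. Let $W_p$, $1\leq p\leq\infty$, be the $p$-Wasserstein distance between $\mu$ and the empirical measure $\mu_n$ of $\Xn$. For an independent copy $\Xn'$ of $\Xn$, let
$$
B_n:=\min_\pi\max_{1\leq i\leq n}\dist(X_i,X'_{\pi(i)})
$$
be the bottleneck matching distance, where $\pi$ ranges over all permutations.

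\begin{proposition}
$(i)$ On the cube, $\Var B_n\leq Cn^{-2/d}$, and $B_n/\E B_n\to1$ in $L^2$. \\
$(ii)$ If $M$ is homogeneous and $d\geq3$, then $\Var(W_p/\E W_p)\leq C(\log n)^{2/d-2}$, uniformly in $1\leq p\leq\infty$.
\end{proposition}

\begin{proof}
When either sample is frozen, $B_n$ belongs to $\Ln$ as a function of the other. Integrating the tail bound of Theorem \ref{t:conc} gives
$$
\Var B_n\leq\E\Var(B_n\mid\Xn)+\E\Var(B_n\mid\Xn')\leq Cn^{-2/d}.
$$
Since $n^{1/d}\,\E B_n\to\infty$ by \cite{leighton:shor} and \cite{shor:yukich}, $(i)$ follows. Next, $W_p$ is invariant and belongs to $\Ln$ by the triangle inequality. Theorem \ref{t:conc.hom} thus gives $\Var W_p\leq Cn^{-2/d}(\log n)^{2/d-2}$. For small $c>0$, any $n$ balls of radius $2cn^{-1/d}$ cover at most half of the volume. Hence $W_p\geq W_1\geq cn^{-1/d}$, which proves $(ii)$.
\end{proof}

\section{Proof of Main Results} \label{s:proofs}

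We first fix notation and prove a lemma that serves both cases. The symbols $C^*$ and $c^*$ stand for positive constants that depend only on $M$ and need not be the same at each occurrence.

Call $F:M^n\to[0,1]$ \textit{admissible} if it is symmetric and Lipschitz. With $\nabla_i$ denoting the gradient in the $i$th point, put
$$
I(F):=\sum_{i=1}^n\E|\nabla_iF|.
$$
Let $\F_m:=\sigma(X_1,\dots,X_m)$ and $Y_m:=\E\{F\mid\F_m\}$. For $1\leq m\leq n$, define the random Lipschitz function
$$
f_m(x):=\int_{M^{n-m}}F(X_1,\dots,X_{m-1},x,\by)\,\mu^{n-m}(d\by),\qquad x\in M.
$$
Then $Y_m=f_m(X_m)$ and $Y_{m-1}=\int f_m\,d\mu$. Differentiating under the integral and using symmetry,
\begin{equation} \label{e:grad}
\E\int|\nabla f_m|\,d\mu\leq\E|\nabla_mF|=I(F)/n.
\end{equation}

For $\rho\in\Ln$, $t\in\bbr$, and $\eta>0$, let
$$
F_{t,\eta}:=\min\bigl\{1,(\rho-t)_+/\eta\bigr\},\qquad q(t):=\P(\rho>t).
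$$
If $\rho=\rho_\A$ and $t\geq0$, then $1-F_{t,\eta}=\eta^{-1}\int_t^{t+\eta}h_s\,ds$ is a time average of the indicator process. In general, $F_{t,\eta}$ is admissible, is invariant if $\rho$ is, and tends pointwise to $\one\{\rho>t\}$ as $\eta\downarrow0$.

\begin{lemma} \label{l:time}
For almost every $t$, we have $\limsup_{\eta\downarrow0}I(F_{t,\eta})\leq-2q'(t)$.
\end{lemma}

\begin{proof}
By Rademacher's theorem, $F_{t,\eta}$ is differentiable almost everywhere. At an interior point of differentiability, move every $x_i$ at unit speed in the direction of $\nabla_iF_{t,\eta}$. By \eqref{e:lip}, this shows that $\sum_i|\nabla_iF_{t,\eta}|\leq2/\eta$. Furthermore, $F_{t,\eta}$ is locally constant outside $\{t\leq\rho\leq t+\eta\}$. So $I(F_{t,\eta})\leq2(q(t)-q(t+\eta))/\eta$ whenever $q$ is continuous at $t$. The claim follows, because the monotone function $q$ is differentiable almost everywhere.
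\end{proof}

\subsection{Cube Case} \label{s:proof.cube}

Let $\Phi(y):=y\log y$, with $\Phi(0)=0$, and let $\Ent F:=\E\Phi(F)-\Phi(\E F)$. We write $\Ent_\mu$ for the same functional on $(M,\mu)$. Because $1<d/(d-1)\leq2$, we have
$$
y\log y-y+1\leq C^*|y-1|^{d/(d-1)},\qquad y\geq0.
$$
Together with \eqref{e:sobolev}, this shows that every Lipschitz probability density $f$ on $(M,\mu)$ satisfies
\begin{equation} \label{e:ent.one}
(\Ent_\mu f)^{1-1/d}\leq C^*\int|\nabla f|\,d\mu.
\end{equation}
The next proposition lifts \eqref{e:ent.one} from one point to $n$ points. It holds for every $M$ of Section \ref{s:process}.

\begin{proposition} \label{p:entropy}
For every admissible $F$ and every $b\geq1$,
$$
\Ent F\leq C^*(b/n)^{1/d}I(F)+be^{-b}.
$$
\end{proposition}

\begin{proof}
Let $\sigma$ be the first $m\in\{0,\dots,n\}$ with $Y_m<e^{-b}$, and let $\sigma=n$ if there is none. Since $\{\sigma\geq m\}\in\F_{m-1}$ and $\E\{\Phi(Y_m)\mid\F_{m-1}\}-\Phi(Y_{m-1})=\Ent_\mu f_m$, telescoping gives
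\begin{equation} \label{e:chain}
\Ent F=\sum_{m=1}^n\E\bigl\{\one\{\sigma\geq m\}\Ent_\mu f_m\bigr\}+\E\bigl\{\Phi(F)-\Phi(Y_\sigma)\bigr\}.
\end{equation}
If $\sigma=n$, then $Y_\sigma=F$. Otherwise $\Phi(F)\leq0$ and $-\Phi(Y_\sigma)\leq be^{-b}$, since $-\Phi$ increases on $[0,e^{-1}]$. So the last term of \eqref{e:chain} is at most $be^{-b}$.

Fix $m$, put $j:=n-m+1$, and fix $X_1,\dots,X_{m-1}$ such that $\sigma\geq m$. Then $Y_{m-1}\geq e^{-b}$. As a function of the remaining $j$ points, $F/Y_{m-1}$ is the density of a probability measure $\nu$ with respect to $\mu^j$. This density is at most $e^b$, so the relative entropy $H(\nu\mid\mu^j)$ is at most $b$. By the symmetry of $F$, each of the $j$ marginals of $\nu$ has density $f:=f_m/Y_{m-1}$. Therefore
$$
0\leq H\bigl(\nu\mid(f\mu)^j\bigr)=H(\nu\mid\mu^j)-j\Ent_\mu f,
$$
and hence $\Ent_\mu f\leq b/j$. Combining this with \eqref{e:ent.one}, we obtain
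$$
\Ent_\mu f_m=Y_{m-1}(\Ent_\mu f)^{1/d}(\Ent_\mu f)^{1-1/d}\leq C^*(b/j)^{1/d}\int|\nabla f_m|\,d\mu.
$$
By \eqref{e:grad}, the sum in \eqref{e:chain} is at most
$$
C^*b^{1/d}\,\frac{I(F)}{n}\sum_{j=1}^nj^{-1/d}\leq C^*(b/n)^{1/d}I(F),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
Take $t\geq\med\rho$ such that $q=q(t)>0$ and Lemma \ref{l:time} applies. Then $q\leq1/2$, so $b:=4\log(1/q)$ satisfies $b\geq1$ and $be^{-b}\leq\frac12q\log(1/q)$. Apply Proposition \ref{p:entropy} to $F_{t,\eta}$ and let $\eta\downarrow0$. Since $\Ent F_{t,\eta}\to q\log(1/q)$ by bounded convergence, we get
$$
-q'(t)\geq c^*n^{1/d}\,q(t)\bigl(\log(1/q(t))\bigr)^{1-1/d}.
$$
In other words, $\Psi(t):=(\log(1/q(t)))^{1/d}$ has derivative at least $c^*n^{1/d}$ at almost every $t\geq\med\rho$ with $q(t)>0$. The function $\Psi$ is non-negative and non-decreasing, so its increments dominate the integrals of its derivative. It follows that $q(\med\rho+u)\leq\exp(-c^*nu^d)$. The same argument for $-\rho\in\Ln$ bounds the lower tail.
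\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cube}]
The upper bound follows from Theorem \ref{t:conc} and \eqref{e:tail.to.width} with $u=C^*(\ell/n)^{1/d}$.

For the lower bound, we repeat the argument of \cite{grk} for Example \ref{ex:complete}, in order to check that it is uniform in $\ell\leq n$. With probability at least $1-2e^{-2}>1/2$, two given opposite corner cubes of side $(2/n)^{1/d}$ are both occupied. Hence $r_\A(1-\eps)\geq\sqrt d-C^*n^{-1/d}$. Now define $s$ by $(2s)^d=\ell/(2n)\leq1/2$. With probability $(1-(2s)^d)^n\geq e^{-\ell}=\eps$, all $2^d$ corner cubes of side $s$ are empty. In that case every sample point has a coordinate in $[s,1-s]$, so that $\rho_\A^2\leq d-1+(1-s)^2\leq d-s$. Thus $r_\A(\eps)\leq\sqrt d-s/(2\sqrt d)$, and
$$
\delta_\A(\eps)\geq(c^*\ell^{1/d}-C^*)\,n^{-1/d}.
$$
This suffices if $\eps_0$ is small.
\end{proof}

\subsection{Homogeneous Case} \label{s:proof.hom}

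The main task is to prove the following inequality.

\begin{proposition} \label{p:cheeger}
Let $M$ be homogeneous and $d\geq3$. Every admissible invariant $F$ satisfies
$$
\Var F\leq C^*n^{-1/d}(\log n)^{1/d-1}I(F).
$$
\end{proposition}

Put $D_m:=Y_m-Y_{m-1}$, so that $|D_m|\leq1$ and $\Var F=\sum_m\E D_m^2$. Small values of $D_m$ will be handled by the Sobolev inequality. To handle large values, we approximate $F$ by a function of degree of order $\log n$, in two different senses, and prove a fourth moment bound for the approximation.

Let $\E_i$ integrate out the $i$th point, and let $\Delta_i:=\mathrm{id}-\E_i$. The Hoeffding decomposition is the orthogonal expansion $F=\sum_SF_S$ over $S\subset\{1,\dots,n\}$, where $F_S:=\prod_{i\in S}\Delta_i\prod_{i\notin S}\E_i\,F$. We set $P_kF:=\sum_{|S|\leq k}F_S$ and note that
\begin{equation} \label{e:Dm}
D_m=\sum_{S:\,\max S=m}F_S=\E\{\Delta_mF\mid\F_m\}.
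\end{equation}

\begin{lemma} \label{l:small}
For admissible $F$, $0<\theta\leq1$, and $1\leq k\leq n$,
\begin{align}
\sum_{m=1}^n\E\bigl\{D_m^2\one\{|D_m|\leq\theta\}\bigr\}&\leq C^*\theta^{1-2/d}n^{-1/d}I(F), \label{e:small}\\
\|F-P_kF\|_2^2&\leq C^*n^{-1/d}k^{1/d-1}I(F). \label{e:high}
\end{align}
\end{lemma}

\begin{proof}
Fix $X_1,\dots,X_{m-1}$, and let $g:=f_m-Y_{m-1}$ and $j:=n-m+1$. By symmetry, $g(X_m),\dots,g(X_n)$ are the first order Hoeffding components of $F$, regarded as a function of the last $j$ points. Bessel's inequality gives $j\int g^2\,d\mu\leq1$. By H\"older's inequality and \eqref{e:sobolev},
$$
\int_{\{|g|\leq\theta\}}g^2\,d\mu\leq\Bigl(\int_{\{|g|\leq\theta\}}|g|^d\,d\mu\Bigr)^{1/d}\|g\|_{d/(d-1)}\leq C^*\Bigl(\frac{\theta^{d-2}}{j}\Bigr)^{1/d}\int|\nabla f_m|\,d\mu.
$$
In view of \eqref{e:grad},
\begin{equation} \label{e:one.step}
\E\bigl\{D_m^2\one\{|D_m|\leq\theta\}\bigr\}\leq C^*\theta^{1-2/d}(n-m+1)^{-1/d}I(F)/n.
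\end{equation}
Summing over $m$ proves \eqref{e:small}.

Next, let $J:=\lceil n/k\rceil$. Among the sets $S$ of a given size $s>k$, the proportion that avoid the last $J$ indices is at most $(1-J/n)^s\leq e^{-1}$. Since $\|F_S\|_2$ depends only on $|S|$, \eqref{e:Dm} and \eqref{e:one.step} with $\theta=1$ yield
$$
(1-e^{-1})\|F-P_kF\|_2^2\leq\sum_{m>n-J}\E D_m^2\leq C^*J^{1-1/d}I(F)/n.
$$
As $J\leq2n/k$, this is \eqref{e:high}.
\end{proof}

For the second notion of degree, we describe a point by a \textit{label}, which gives its rough position, and a sequence of \textit{signs}, which refine it. For an integer $L$, equip $\Omega:=\{1,\dots,L\}\times\{-1,1\}^{\mathbb N}$ with the uniform product measure. A \textit{cylinder of depth} $j\geq0$ is obtained by fixing the label and the first $j$ signs. It has measure $(2^jL)^{-1}$.

\begin{lemma} \label{l:code}
For all sufficiently large $L$, there is a measurable map $\psi:\Omega\to M$ with law $\mu$ that maps each cylinder of depth $j$ into a ball of radius $s_j:=C^*(2^jL)^{-1/d}$.
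\end{lemma}

\begin{proof}
By Lemma \ref{l:partition}, for each $j\geq0$ there is a partition $\mathcal Q_j$ of $M$ into $2^jL$ cells of equal measure and of diameter at most $C^*(2^jL)^{-1/d}$. Comparing measures, we see that any $m$ cells of $\mathcal Q_j$ together meet at least $2m$ cells of $\mathcal Q_{j+1}$. By Hall's marriage theorem, each cell of $\mathcal Q_j$ can be given two children in $\mathcal Q_{j+1}$ that meet it, with every cell of $\mathcal Q_{j+1}$ used exactly once.

Index $\mathcal Q_0$ by the labels and each pair of children by $\pm1$. An element of $\Omega$ now selects cells $A_j\in\mathcal Q_j$ with $A_j\cap A_{j+1}\neq\emptyset$. Mark a point in every cell, and let $\psi_j$ be the marked point of $A_j$. Then $\dist(\psi_j,\psi_{j+1})\leq C^*(2^jL)^{-1/d}$, so $\psi_j$ converges uniformly to a limit $\psi$ with $\dist(\psi,\psi_j)\leq s_j$. The map $\psi_j$ is constant on cylinders of depth $j$. Finally, $A_j$ is uniform on $\mathcal Q_j$, so the law of $\psi_j$ converges weakly to $\mu$.
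\end{proof}

We realize the sample as $X_i=\psi(Z_i,\xi_i)$, where the $(Z_i,\xi_i)$ are i.i.d.\ uniform on $\Omega$ and $\xi_i=(\xi_{i,j})_{j\geq1}$. The operators $\E_i$, $\Delta_i$, $P_k$, and $\E\{\cdot\mid\F_m\}$ extend to $L^2(\Omega^n)$ by treating $(Z_i,\xi_i)$ as the $i$th variable; their action on functions of $\Xn$ is unchanged. With the labels fixed, expand a function in products of distinct signs, and let $Q_k$ delete all products of more than $k$ signs.

Choose an orthonormal basis for the functions of one label that contains the constant $1$. Taking products over the $n$ labels, and multiplying by finite products of signs, gives an orthonormal basis of $L^2(\Omega^n)$. All the operators just listed are diagonal in this basis, with eigenvalues $0$ and $1$. In particular, they commute.

\begin{lemma} \label{l:signs}
For admissible $F$ and $k\geq1$, we have $\|F-Q_kF\|_2^2\leq C^*L^{-1/d}I(F)/k$.
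\end{lemma}

\begin{proof}
Let $\E_{i,j}$ average over the single sign $\xi_{i,j}$. By Parseval's identity,
\begin{equation} \label{e:parseval}
k\|F-Q_kF\|_2^2\leq\sum_{i=1}^n\sum_{j=0}^\infty\|F-\E_{i,j+1}F\|_2^2.
\end{equation}
Fix $i$, $j$, and all variables other than $(Z_i,\xi_i)$, and write $F=f(X_i)$. For a cylinder $\Gamma$ of depth $j$, let $B_\Gamma$ be the ball provided by Lemma \ref{l:code}, and let $f_\Gamma$ be the $\mu$-average of $f$ over $B_\Gamma$. The function equal to $f_\Gamma$ on each $\Gamma$ does not depend on $\xi_{i,j+1}$, and $\E_{i,j+1}F$ is the best $L^2$-approximation of $F$ with that property. Using $0\leq f\leq1$, the inclusion $\Gamma\subset\psi^{-1}(B_\Gamma)$, and \eqref{e:poincare}, we obtain
$$
\E_i(F-\E_{i,j+1}F)^2\leq\sum_\Gamma\int_{B_\Gamma}|f-f_\Gamma|\,d\mu\leq C^*s_j\sum_\Gamma\int_{B_\Gamma}|\nabla f|\,d\mu.
$$
The cylinders $\Gamma$ for which $B_\Gamma$ contains a given point $x$ are disjoint subsets of $\psi^{-1}(B(x,2s_j))$. By \eqref{e:volume}, there are at most $2^jL\,v(2s_j)\leq C^*$ of them. Hence $\|F-\E_{i,j+1}F\|_2^2\leq C^*s_j\E|\nabla_iF|$. Since $\sum_js_j\leq C^*L^{-1/d}$, the claim follows from \eqref{e:parseval}.
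\end{proof}

Polynomials in the signs are controlled by Bonami's inequality. The next lemma plays this role for the labels. Its constant is only exponential in the degree, provided that the expected number of points per label is at least the degree. This is what allows us to reach degrees of order $\log n$.

\begin{lemma} \label{l:labels}
Let $Z_1,\dots,Z_N$ be i.i.d.\ uniform on $\{1,\dots,L\}$, where $L\geq2$, and let $s$ be an integer with $1\leq s\leq N/L$. Let $U$ be a symmetric function of $Z_1,\dots,Z_N$ that is a sum of functions of at most $s$ variables each. Then
$$
\E U^2\leq K\,(\E|U|)^2,\qquad\text{where } K:=e^{18s+1}\sqrt N.
$$
\end{lemma}

\begin{proof}
We begin with one Poisson variable $R$ of mean $\lambda:=N/L\geq s$. Define the Charlier polynomials $C_j$ by
$$
g(z):=e^{-\lambda z}(1+z)^R=\sum_{j\geq0}C_j(R)\,z^j/j!.
$$
The polynomial $C_j$ has degree $j$. Since $\E\{g(z)g(w)\}=e^{\lambda zw}$, the variables $c_j:=C_j(R)/(j!\lambda^j)^{1/2}$ are orthonormal. For complex $z$ with $|z|\leq1$,
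$$
\E|g(z)|^4=\exp\bigl\{\lambda(|1+z|^4-1-4\operatorname{Re}z)\bigr\}\leq\exp(11\lambda|z|^2).
$$
Cauchy's formula on the circle $|z|=(j/\lambda)^{1/2}$ therefore gives
$$
\|c_j\|_4\leq(j!)^{1/2}j^{-j/2}e^{11j/4}\leq e^{3j},\qquad1\leq j\leq s.
$$

On the span of $c_0,\dots,c_s$, define $Tc_j:=(3e^3)^{-j}c_j$. If $f=\sum_ja_jc_j$, then $Tf=a_0+W$, where $\E W=0$ and
$$
w:=\|W\|_4\leq\sum_{j\geq1}3^{-j}|a_j|\leq\Bigl(\frac18\sum_{j\geq1}a_j^2\Bigr)^{1/2}.
$$
Expanding the fourth power,
$$
\E(Tf)^4\leq a_0^4+6a_0^2w^2+4|a_0|w^3+w^4\leq(a_0^2+4w^2)^2\leq\|f\|_2^4.
$$
Thus $T$ is a contraction from $L^2$ to $L^4$. By Minkowski's integral inequality and induction, so is its $L$-fold tensor power. Consequently, every polynomial $p$ of total degree at most $s$ in $L$ independent copies of $R$ satisfies
\begin{equation} \label{e:poisson.poly}
\|p\|_4\leq(3e^3)^s\|p\|_2.
\end{equation}

We transfer this to $U$ by Poissonization. The Hoeffding decomposition of $U$ has the form $U=U_N$, where
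$$
U_m:=\sum_{j=0}^s\ \sum_{S\subset\{1,\dots,m\},\,|S|=j}u_j\bigl((Z_i)_{i\in S}\bigr)
$$
and each kernel $u_j$ is symmetric and has mean zero in each argument. Extend $(Z_i)$ to an infinite i.i.d.\ sequence, and let $N'$ be an independent Poisson variable of mean $N$. The multiplicities of the $L$ labels among $Z_1,\dots,Z_{N'}$ are independent copies of $R$. The number of sets $S$ with a given multiset of labels is a product of binomial coefficients in these multiplicities, so $U_{N'}$ is a polynomial of total degree at most $s$ in them. By orthogonality, and because $s\leq N/2$,
$$
\E U_{N'}^2=\sum_{j=0}^s\frac{N^j}{j!}\|u_j\|_2^2\leq2^s\sum_{j=0}^s\binom Nj\|u_j\|_2^2=2^s\,\E U^2.
$$
Since $\P(N'=N)\geq(e\sqrt N)^{-1}$ and $4\cdot3^4\leq e^6$, \eqref{e:poisson.poly} yields
$$
\E U^4\leq e\sqrt N\,\E U_{N'}^4\leq e\sqrt N\,(3e^3)^{4s}4^s(\E U^2)^2\leq K(\E U^2)^2.
$$
The proof is completed by H\"older's inequality $(\E U^2)^3\leq(\E|U|)^2\,\E U^4$.
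\end{proof}

From now on, $n$ is sufficiently large, and
\begin{equation} \label{e:choice}
k:=\Bigl\lfloor\frac{\log n}{400}\Bigr\rfloor\geq1,\qquad L:=\Bigl\lfloor\frac{n-1}{2k}\Bigr\rfloor,\qquad\widetilde D_m:=Q_kP_kD_m.
\end{equation}
The invariance of $F$ is used only in the next lemma.

\begin{lemma} \label{l:fourth}
If $F$ is admissible and invariant, then $\sum_{m=1}^n\E\widetilde D_m^4\leq n^{-3/8}\Var F$.
\end{lemma}

\begin{proof}
Let $V:=P_k\Delta_nF=\sum_{S\ni n,\,|S|\leq k}F_S$. A proportion $s/n$ of the sets of size $s$ contain $n$, so $\E V^2\leq(k/n)\Var F$. The function $V$ on $M^n$ is continuous, invariant, and symmetric in its first $n-1$ arguments. Because the isometries act transitively and preserve $\mu$, the expectation $\E V(X_1,\dots,X_{n-1},x)^2$ does not depend on $x$. It therefore equals $\E V^2$.

Let $U:=\E\{V^2\mid Z_1,\dots,Z_n\}$. For each fixed value of $Z_n$, this is a non-negative symmetric function of $Z_1,\dots,Z_{n-1}$. It is a sum of functions of at most $2k$ of these variables, and by the preceding paragraph its mean is $\E V^2$. Lemma \ref{l:labels}, with $N=n-1$ and $s=2k$, gives
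$$
\E U^2\leq e^{36k+1}\sqrt n\,(\E V^2)^2.
$$
Given the labels, $Q_k$ is an orthogonal projection in the signs. Lemma \ref{l:bonami} thus shows that $\E\{(Q_kV)^4\mid Z_1,\dots,Z_n\}\leq9^kU^2$.

By \eqref{e:Dm} and commutativity, $\widetilde D_m=\E\{Q_kP_k\Delta_mF\mid\F_m\}$, and $Q_kP_k\Delta_mF$ has the same law as $Q_kV$. Jensen's inequality now gives
$$
\sum_{m=1}^n\E\widetilde D_m^4\leq n\,9^ke^{36k+1}\sqrt n\,\Bigl(\frac kn\Var F\Bigr)^2\leq e^{41k}n^{-1/2}\Var F,
$$
where we used $k^2\leq e^k$ and $\Var F\leq1$. Finally, $e^{41k}\leq n^{1/8}$ by \eqref{e:choice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cheeger}]
For bounded $n$, the claim follows from \eqref{e:small} with $\theta=1$. For large $n$, take $\theta:=n^{-1/8}$. If $|D_m|>\theta$, then either $|D_m-\widetilde D_m|\geq|D_m|/2$, or $|\widetilde D_m|\geq|D_m|/2>\theta/2$. Hence
\begin{equation} \label{e:split}
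D_m^2\leq D_m^2\one\{|D_m|\leq\theta\}+4(D_m-\widetilde D_m)^2+16\theta^{-2}\widetilde D_m^4.
\end{equation}
All our projections are diagonal in one basis, so
$$
\sum_{m=1}^n\|D_m-\widetilde D_m\|_2^2=\|F-Q_kP_kF\|_2^2\leq\|F-P_kF\|_2^2+\|F-Q_kF\|_2^2.
$$
By \eqref{e:high}, Lemma \ref{l:signs}, and $L\asymp n/k$, the right hand side is at most $C^*n^{-1/d}k^{1/d-1}I(F)$. We take expectations in \eqref{e:split}, sum over $m$, and apply \eqref{e:small} and Lemma \ref{l:fourth}, to obtain
$$
\Var F\leq C^*n^{-1/d}\bigl(n^{-(1-2/d)/8}+k^{1/d-1}\bigr)I(F)+16n^{-1/8}\Var F.
$$
The last term can be absorbed on the left. Since $d\geq3$, the expression in parentheses is at most $C^*(\log n)^{1/d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc.hom}]
Apply Proposition \ref{p:cheeger} to $F_{t,\eta}$ and let $\eta\downarrow0$. For $t\geq\med\rho$, the variance tends to $q(t)(1-q(t))\geq q(t)/2$. By Lemma \ref{l:time}, the non-decreasing function $\log(1/q)$ has derivative at least $c^*n^{1/d}(\log n)^{1-1/d}$ at almost every $t\geq\med\rho$ with $q(t)>0$. We integrate as in the proof of Theorem \ref{t:conc}, and then repeat the argument for $-\rho$.
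\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
The upper bound in $(i)$ follows from Theorem \ref{t:conc} and \eqref{e:tail.to.width}. If $d\geq3$, Theorems \ref{t:conc} and \ref{t:conc.hom} together give
$$
\delta_n(\eps)\leq C^*n^{-1/d}\min\bigl\{\ell^{1/d},\ \ell(\log n)^{1/d-1}\bigr\}\leq C^*n^{-1/d}\ell\,(\log n+\ell)^{1/d-1},
$$
which is the upper bound in $(ii)$. For the lower bounds, we choose $\eps_0$ so small that $\ell$, and hence $n\geq\ell$, is as large as needed.

Consider first the property of Example \ref{ex:isolated}. Let $N_t$ be the number of isolated vertices of $G(\Xn,t)$, and let $a(t):=\E N_t=n(1-v(t))^{n-1}$. Choose $t_0<t_1$ with $a(t_0)=1/2$ and $a(t_1)=e^{-\ell/2}/2$. Then
$$
-\log(1-v(t_0))=\frac{\log(2n)}{n-1},\qquad-\log(1-v(t_1))=\frac{\log(2n)+\ell/2}{n-1}\leq\log2.
$$
It follows that $v(t_1)\leq1/2$, that $v(t_1)-v(t_0)\geq\ell/(4n)$, and, by \eqref{e:volume}, that $t_1^d\leq C^*(\log n+\ell)/n$. Markov's inequality gives $r_\A(\eps)\leq t_0$.

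At $t=t_1$ we use the second moment. Isolated vertices are more than $t$ apart, so by \eqref{e:volume} at most $C^*$ of them lie within distance $2t$ of any one of them. Two given vertices at distance greater than $2t$ are both isolated with probability $(1-2v(t))^{n-2}\leq4(1-v(t))^{2n-2}$. Therefore $\E N_t^2\leq C^*a(t)+4a(t)^2$, and
$$
\P(N_{t_1}>0)\geq a(t_1)^2/\E N_{t_1}^2\geq c^*e^{-\ell/2}>\eps.
$$
Hence $r_\A(1-\eps)\geq t_1$. By \eqref{e:shell},
$$
\delta_\A(\eps)\geq t_1-t_0\geq\frac{c^*\ell}{n\,t_1^{d-1}}\geq\frac{c^*\ell}{n^{1/d}(\log n+\ell)^{1-1/d}},
$$
which completes $(ii)$.

Finally, consider the property of Example \ref{ex:degree}. For $0<\eta<1$, take an $\eta$-net of $M$ with at most $C^*\eta^{-d}$ points. Every ball $B(x,t)$ lies between $B(y,t-\eta)$ and $B(y,t+\eta)$ for some $y$ in the net. By \eqref{e:shell}, these two sets differ in measure by at most $C^*\eta$. Lemma \ref{l:bracket} and Markov's inequality provide a constant $C_1$ such that, for every $t$,
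$$
\P\Bigl(\sup_x\mu_n(B(x,t))\leq v(t)+C_1n^{-1/2}\Bigr)\geq1/2.
$$
Define $t_1$ by $v(t_1)=1/2-C_1n^{-1/2}$. With probability at least $1/2$, all degrees in $G(\Xn,t_1)$ are at most $n/2-1$. Thus $r_\A(1-\eps)\geq t_1$.

Define $t_0$ by $v(t_0)=1/2-y$, where $y:=\frac14(\ell/n)^{1/2}\leq\frac14$. The degree of vertex $1$ in $G(\Xn,t_0)$ is binomial with parameters $n-1$ and $1/2-y$. If the second parameter were $1/2$, this degree would be at least $(n-1)/2$ with probability at least $1/2$. The density of the latter law with respect to the former has second moment $(1-4y^2)^{-(n-1)}$. By the Cauchy--Schwarz inequality,
$$
\P\bigl(G(\Xn,t_0)\in\A\bigr)\geq\tfrac14(1-4y^2)^{n-1}\geq\tfrac14e^{-8ny^2}=\tfrac14e^{-\ell/2}\geq\eps.
$$
So $r_\A(\eps)\leq t_0$. Since $v$ is Lipschitz, $\delta_\A(\eps)\geq c^*(\sqrt\ell/4-C_1)\,n^{-1/2}$, and $(i)$ follows.
\end{proof}

\section{Appendix}

This section states the published results used above. The first lemma gathers standard facts of analysis on manifolds; see \cite{hebey} and \cite{saloff-coste}, and \cite{mazya} for Euclidean domains.

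\begin{lemma}
Inequality \eqref{e:sobolev} holds on every bounded connected Lipschitz domain in $\bbr^d$ and on every compact connected Riemannian manifold $M$ of dimension $d$ without boundary. On such a manifold, there are $c,C>0$ such that for every ball $B$ of radius $s$ and every Lipschitz function $f$, with average $f_B$ over $B$,
\begin{gather}
c\min\{s,1\}^d\leq\mu(B)\leq Cs^d, \label{e:volume}\\
\int_B|f-f_B|\,d\mu\leq Cs\int_B|\nabla f|\,d\mu. \label{e:poincare}
\end{gather}
\end{lemma}

The next result was proved for connected Ahlfors regular spaces of finite measure, which include our manifolds by \eqref{e:volume}.

\begin{lemma}[Equal measure partitions, \cite{gigante:leopardi}] \label{l:partition}
There is $C=C(M)$ such that, for every sufficiently large $N$, the manifold $M$ can be partitioned into $N$ measurable sets of measure $1/N$ and diameter at most $CN^{-1/d}$.
\end{lemma}

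\begin{lemma}[Bonami's inequality, {\cite[Chapter 9]{odonnell}}] \label{l:bonami}
If $p$ is a multilinear polynomial of degree at most $k$ in independent uniform signs, then $\E p^4\leq9^k(\E p^2)^2$. By Fatou's lemma, the same holds for $L^2$-limits of such polynomials.
\end{lemma}

\begin{lemma}[Bracketing bound, a special case of {\cite[Corollary 19.35]{vandervaart}}] \label{l:bracket}
Let $\mathcal C$ be a class of measurable sets. Suppose that for every $0<\eta<1$ there are at most $a\eta^{-d}$ pairs of measurable sets $A^-\subset A^+$ with $\mu(A^+\setminus A^-)\leq\eta$, such that each $A\in\mathcal C$ satisfies $A^-\subset A\subset A^+$ for one of the pairs. Then
$$
\E\sup_{A\in\mathcal C}|\mu_n(A)-\mu(A)|\leq C(a,d)\,n^{-1/2},
$$
the expectation being an outer expectation if necessary.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{bangachev:bresler}
K.~Bangachev and G.~Bresler.
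\newblock Sandwiching random geometric graphs and Erd\H{o}s--R\'enyi with applications: sharp thresholds, robust testing, and enumeration.
\newblock arXiv:2408.00995, 2024.

\bibitem{bkkkl}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial.
\newblock The influence of variables in product spaces.
\newblock {\em Israel Journal of Mathematics}, 77:55--64, 1992.

\bibitem{bourgain:kalai}
J.~Bourgain and G.~Kalai.
\newblock Influences of variables and threshold intervals under group symmetries.
\newblock {\em Geometric and Functional Analysis}, 7:438--461, 1997.

\bibitem{bradonjic:perkins}
M.~Bradonji\'c and W.~Perkins.
\newblock On sharp thresholds in random geometric graphs.
\newblock {\em APPROX/RANDOM 2014, Leibniz International Proceedings in Informatics}, 28:500--514, 2014.

\bibitem{friedgut:kalai}
E.~Friedgut and G.~Kalai.
\newblock Every monotone graph property has a sharp threshold.
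\newblock {\em Proceedings of the American Mathematical Society}, 124:2993--3002, 1996.

\bibitem{gigante:leopardi}
G.~Gigante and P.~Leopardi.
\newblock Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces.
\newblock {\em Discrete \& Computational Geometry}, 57:419--430, 2017.

\bibitem{gilbert}
E.~N. Gilbert.
\newblock Random plane networks.
\newblock {\em Journal of the Society for Industrial and Applied Mathematics}, 9:533--543, 1961.

\bibitem{grk}
A.~Goel, S.~Rai, and B.~Krishnamachari.
\newblock Monotone properties of random geometric graphs have sharp thresholds.
\newblock {\em The Annals of Applied Probability}, 15:2535--2552, 2005.

\bibitem{hebey}
E.~Hebey.
\newblock {\em Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}.
\newblock Courant Lecture Notes 5, 1999.

\bibitem{kkl}
J.~Kahn, G.~Kalai, and N.~Linial.
\newblock The influence of variables on Boolean functions.
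\newblock {\em Proceedings of the 29th Annual Symposium on Foundations of Computer Science}, pages 68--80, 1988.

\bibitem{kms}
N.~Keller, E.~Mossel, and A.~Sen.
\newblock Geometric influences.
\newblock {\em The Annals of Probability}, 40:1135--1166, 2012.

\bibitem{leighton:shor}
T.~Leighton and P.~Shor.
\newblock Tight bounds for minimax grid matching with applications to the average case analysis of algorithms.
\newblock {\em Combinatorica}, 9:161--187, 1989.

\bibitem{mazya}
V.~Maz'ya.
\newblock {\em Sobolev Spaces}, 2nd edition.
\newblock Springer, Heidelberg, 2011.

\bibitem{mccolm}
G.~L. McColm.
\newblock Threshold functions for random graphs on a line segment.
\newblock {\em Combinatorics, Probability and Computing}, 13:373--387, 2004.

\bibitem{narayanan}
B.~Narayanan.
\newblock Thresholds for geometric graphs.
\newblock arXiv:2605.21480, 2026.

\bibitem{odonnell}
R.~O'Donnell.
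\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{openai}
OpenAI.
\newblock A sharp threshold bound for monotone graph properties.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{owada}
T.~Owada.
\newblock Functional central limit theorem for subgraph counting processes.
\newblock {\em Electronic Journal of Probability}, 22, 2017.

\bibitem{penrose:mst}
M.~Penrose.
\newblock The longest edge of the random minimal spanning tree.
\newblock {\em The Annals of Applied Probability}, 7:340--361, 1997.

\bibitem{penrose:book}
M.~Penrose.
\newblock {\em Random Geometric Graphs}.
\newblock Oxford University Press, 2003.

\bibitem{perkins}
W.~Perkins.
\newblock Searching for (sharp) thresholds in random structures: where are we now?
\newblock arXiv:2401.01800, 2024.

\bibitem{saloff-coste}
L.~Saloff-Coste.
\newblock {\em Aspects of Sobolev-Type Inequalities}.
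\newblock Cambridge University Press, 2002.

\bibitem{shor:yukich}
P.~W. Shor and J.~E. Yukich.
\newblock Minimax grid matching and empirical measures.
\newblock {\em The Annals of Probability}, 19:1338--1348, 1991.

\bibitem{vandervaart}
A.~W. van~der Vaart.
\newblock {\em Asymptotic Statistics}.
\newblock Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
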